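\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Random Delta-Hausdorff-attractors via one supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheutzow and Wilke-Berenguer stated that, under independent Volterra stochastic operators of degree $d$, the vertices of the simplex attract every compact set of sufficiently small Hausdorff dimension. We give a short, self-contained proof based on one bounded supermartingale. For $d=2$ it gives the theorem as stated. For $d\ge3$ the theorem is false without a further hypothesis, and the same proof gives its conclusion in exactly the cases where it is true, namely when the vertices attract points. We also give a brief proof of their description of the $\Delta$-Hausdorff-attractors of a diffusion on the cube.
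\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2010):} 37H99; 37H10, 37B25, 60G42.

\noindent\textbf{Keywords:} Random attractor, Delta-attractor, forward attractor, Hausdorff dimension, Volterra operator, supermartingale.

\section{Introduction}

A global random attractor \cite{CF94} attracts all compact sets, whereas a random point attractor \cite{Cr01} need only attract singletons. Scheutzow and Wilke-Berenguer \cite{SW} interpolated between the two by asking for the attraction of all compact sets of Hausdorff dimension at most $\Delta$. They studied two examples. For a diffusion on the cube they found all minimal forward $\Delta$-attractors \cite[Theorem 3.1]{SW}. Their main and hardest result, \cite[Theorem 4.5]{SW}, concerns independent Volterra operators of degree $d$ on a simplex. It states that the set $\Lambda$ of vertices is the minimal forward $\Delta$-attractor for some $\Delta>0$. The attraction of points for $d=2$ goes back to \cite{JSW}.

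The proof in \cite{SW} treats the approach to $\Lambda$ and the behaviour near $\Lambda$ separately. It uses a partition of the simplex into shells, two comparison Markov chains, a large deviation estimate, a restart at a stopping time, and a hitting estimate quoted from earlier work. We need none of these. We look at two coordinates at a time and follow a truncated power of the smaller of their suprema over the image of a set. This is a supermartingale at all times, and its mean decays geometrically for as long as the image is small. The argument is the proof of Proposition~\ref{prop:pair}. We also reprove \cite[Theorem 3.1]{SW} without the inverse flow. The results of \cite{SW} on the inverse flow itself are not discussed.

The statement of \cite[Theorem 4.5]{SW} needs a correction. For $d\ge3$ its hypotheses allow majority rule, which has a fixed point outside $\Lambda$. Theorem~\ref{thm:main} proves the statement for $d=2$ with no additional assumption. For every other degree it proves the conclusion under a condition that is necessary as well as sufficient, and that the proof in \cite{SW} also relies on.

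Several ingredients are borrowed. The bounds \eqref{eq:bounds}, the use of a small power of the supremum of a coordinate, the Lipschitz control of small sets and the covering argument all come from \cite{SW}. Repeatedly squaring a coordinate of size at most $1/2$ is the idea of \cite[Proposition 3.2]{JSW}. Combining a drift inequality with accessibility is standard for Markov chains \cite{MT}. A related potential, $\min\{\sqrt{x},\sqrt{1-x}\}$, is used for scalar martingales in \cite{BGNRS}, and a related phenomenon in random complex dynamics is the H\"older continuity of absorption probabilities \cite{Su}. The simplification here comes from the reduction to pairs of coordinates and from applying the truncated potential directly to sets.

\section{Notation and Definitions}

Let $\varphi$ be a random dynamical system (RDS) in the sense of \cite{Arn}, over a probability space $(\Omega,\mathcal F,\P)$ with measure preserving shifts $(\vartheta_t)$. Throughout, the state space $E$ is a compact metric space, time is discrete or continuous, and $(t,x)\mapsto\varphi(t,\omega)x$ is continuous. We write $\varphi_t:=\varphi(t,\cdot)$. For non-empty $A,B\subseteq E$, let $\dist(B,A)$ be the supremum over $x\in B$ of the distance from $x$ to $A$. All suprema over subsets of $E$ below can be taken over countable dense subsets, and are therefore measurable.

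\begin{defn}
Let $A$ be a compact random set with $\varphi(t,\omega)A(\omega)=A(\vartheta_t\omega)$ a.s.\ for each $t$, and let $\Delta\ge0$. We call $A$ a \emph{forward $\Delta$-attractor} if
\[
 \lim_{t\to\infty}\dist\big(\varphi(t,\omega)H,A(\vartheta_t\omega)\big)=0\qquad\text{a.s.}
\]
for each non-empty compact $H$ with $\dim_H(H)\le\Delta$. It is a \emph{weak $\Delta$-attractor} if the convergence holds in probability, and a \emph{forward point attractor} if it holds a.s.\ for each singleton $H$. An attractor is \emph{minimal} if it lies a.s.\ in every attractor of the same kind.
\end{defn}

Both examples rest on the following covering argument.

\begin{lemma}\label{lem:cover}
Let $A\subseteq E$ be deterministic, non-empty and compact, with $\varphi_tA=A$ for all $t$. Suppose that there are $C,\beta>0$ such that every non-empty $B\subseteq E$ satisfies
\begin{equation}\label{eq:small}
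 q(B):=\P\big(\dist(\varphi_tB,A)\not\to0\big)\le C\diam(B)^\beta.
\end{equation}
If $\dim_H(A)\le\Delta<\beta$, then $A$ is the minimal forward and the minimal weak $\Delta$-attractor.
\end{lemma}

\begin{proof}
Let $H$ be compact with $\dim_H(H)<\beta$, and let $\varepsilon>0$. The $\beta$-dimensional Hausdorff measure of $H$ is zero, so $H$ has a cover by open sets $B_i$ with $\sum_i\diam(B_i)^\beta<\varepsilon$. By compactness we may take the cover finite. If each of finitely many sets is attracted, so is their union. Hence $q(H)\le\sum_iq(B_i)\le C\varepsilon$, and so $q(H)=0$.

Any weak $\Delta$-attractor $A'$ attracts $A$, that is, $\dist(A,A'(\vartheta_t\omega))\to0$ in probability. The law of this variable does not depend on $t$, so $A\subseteq A'$ a.s.
\end{proof}

\section{The first example}\label{sec:cube}

Equip $E=[0,1]^d$ with the maximum norm, and let $\varphi$ be the RDS generated by
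\[
 \mathrm dX^i(t)=X^i(t)(1-X^i(t))\,\mathrm dW^i(t),\qquad i=1,\dots,d,
\]
with independent Wiener processes $W^i$. It acts coordinatewise. Its $i$th component $\varphi^i_t$ is driven by $W^i$ alone and is an increasing homeomorphism of $[0,1]$. Let $H^m$ be the union of the $m$-dimensional faces, that is, the set of points having at least $d-m$ coordinates in $\{0,1\}$. Then $\varphi_tH^m=H^m$ and $\dim_H(H^m)=m$.

\begin{thm}[{\cite[Theorem 3.1]{SW}}]\label{thm:cube}
If $m\in\{0,\dots,d-1\}$ and $m\le\Delta<m+1$, then $H^m$ is both the minimal forward and the minimal weak $\Delta$-attractor of $\varphi$.
\end{thm}

\begin{proof}
For $a\in[0,1]$ the bounded martingale $X(t)=\varphi^i_ta$ converges a.s.\ to a limit $\xi^i_a$ with mean $a$. Its quadratic variation $\int_0^\infty X^2(1-X)^2\,\mathrm dt$ is finite, so $\xi^i_a\in\{0,1\}$. For $a\le b$ we have $\xi^i_a\le\xi^i_b$, and therefore $\P(\xi^i_a\ne\xi^i_b)=b-a$.

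A set $B$ of diameter $r$ lies in a box $\prod_i[a_i,b_i]$ with sides at most $r$. Say that $i$ \emph{splits} if $\xi^i_{a_i}\ne\xi^i_{b_i}$. These events are independent, and each has probability at most $r$. If $i$ does not split, then by monotonicity $\varphi^i_t$ converges uniformly on $[a_i,b_i]$ to $0$ or to $1$. So $H^m$ attracts $B$ unless at least $m+1$ coordinates split. This gives $q(B)\le\binom d{m+1}r^{m+1}$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\section{The second example}

From now on $m\ge2$ is the number of types in a population and $d\ge2$ is the number of parents of an individual.

\subsection{Volterra Polynomial Stochastic Operators}

Let $S^{m-1}$ be the simplex of probability vectors on $\{1,\dots,m\}$, and let $\Lambda=\{e_1,\dots,e_m\}$ be its set of vertices. We use the $\ell^1$-norm. The choice of norm affects neither attraction nor Hausdorff dimension.

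\begin{defn}\label{def:pso}
A \emph{polynomial stochastic operator} of degree $d$ is a map of $S^{m-1}$ of the form
\[
 (Vx)_k=\sum_{i_1,\dots,i_d=1}^m p^{i_1,\dots,i_d}_k\,x_{i_1}\cdots x_{i_d},
\]
where the coefficients are non-negative, symmetric in the upper indices, and sum to $1$ over $k$. It is \emph{Volterra} if $p^{i_1,\dots,i_d}_k=0$ whenever $k$ is not among $i_1,\dots,i_d$. The type $k$ is \emph{purebred} for $V$ if $p^{i_1,\dots,i_d}_k=0$ whenever $k$ occurs fewer than two times among $i_1,\dots,i_d$.
\end{defn}

Thus $Vx$ is the law of the type of a child whose $d$ parents are drawn independently from $x$. We write $\mathcal V$ for the set of Volterra operators of degree $d$, and $\mathcal V_k$ for the subset in which $k$ is purebred. This is the meaning of `purebred' explained in words in \cite{SW}; see Remark~\ref{rem:reading} for the formula printed there.

\begin{lemma}\label{lem:bounds}
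For $V\in\mathcal V$, $x,y\in S^{m-1}$ and every type $k$,
\begin{gather}
 (Vx)_k\le d\,x_k,\qquad\text{and}\qquad (Vx)_k\le\tbinom d2x_k^2\quad\text{if }V\in\mathcal V_k,\label{eq:bounds}\\
 \|Vx-Vy\|\le d\,\|x-y\|.\label{eq:lip}
\end{gather}
In particular, $V$ fixes each vertex.
\end{lemma}

\begin{proof}
A child of type $k$ needs a parent of type $k$, and a pair of such parents if $V\in\mathcal V_k$. The union bound gives \eqref{eq:bounds}. For \eqref{eq:lip}, sum over $k$ and then exchange one factor at a time:
\[
 \|Vx-Vy\|\le\sum_{i_1,\dots,i_d}|x_{i_1}\cdots x_{i_d}-y_{i_1}\cdots y_{i_d}|\le d\,\|x-y\|.\qedhere
\]
\end{proof}

\subsection{Evolution through Volterra operators}

Give $\mathcal V$ the Borel $\sigma$-algebra of its coefficients. As in \cite{SW}, let $\nu$ be any probability measure on $\mathcal V$ with
\begin{equation}\label{eq:p}
 p:=\min_k\nu(\mathcal V_k)>0.
\end{equation}
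On $(\Omega,\P)=(\mathcal V^\Z,\nu^{\otimes\Z})$ with the left shift, consider the RDS $\varphi(n,\omega)=\omega_n\circ\dots\circ\omega_1$, and put $\mathcal F_n:=\sigma(\omega_1,\dots,\omega_n)$. Let $\mathcal W_k$ be the set of $V\in\mathcal V$ such that $(Vx)_k\le\frac34x_k$ whenever $x_k\le\frac12$.

\begin{thm}\label{thm:main}
Under \eqref{eq:p} the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\Delta>0$, the set $\Lambda$ is the minimal forward $\Delta$-attractor of $\varphi$.
\item[(ii)] $\Lambda$ is a forward point attractor of $\varphi$.
\item[(iii)] For all $x\in S^{m-1}$, $i\ne j$ and $\varepsilon>0$ there is an $n\in\N$ with
$\P\big(\min\{(\varphi_nx)_i,(\varphi_nx)_j\}<\varepsilon\big)>0$.
\end{enumerate}
These statements always hold if $d=2$. More generally, they hold for any $d$ if $\nu(\mathcal W_k)>0$ for all $k$.
\end{thm}

\begin{rem}\label{rem:counter}
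In \cite[Theorem 4.5]{SW}, statement (i) is asserted for every $d$ under \eqref{eq:p} alone. This fails for all $d\ge3$ and $m\ge2$. Define $V_k$ by choosing the type of the child uniformly among the most frequent types of its parents, with one exception: if all parents have different types, then $k$ is excluded from the choice. Then $V_k\in\mathcal V_k$, so $\nu=\frac1m\sum_k\delta_{V_k}$ satisfies \eqref{eq:p}. Since $d\ge3$, the exception never occurs when only the types $1$ and $2$ are present. By symmetry, every $V_k$ therefore fixes $(\frac12,\frac12,0,\dots,0)$, and (ii) fails. For $m=2$ and $d=3$ this is the map $u\mapsto3u^2-2u^3$ of the first coordinate.

The step of \cite{SW} that breaks down is the hitting estimate in Step~2 before Corollary~4.11, which implies (iii). For $d\ge3$ it is quoted from a dissertation that we have not seen.
\end{rem}

\begin{rem}\label{rem:reading}
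The formula in \cite[Definition 4.2]{SW} requires $p^{i_1,\dots,i_d}_k=0$ as soon as $d-2$ parents are not of type $k$. No quadratic Volterra operator satisfies this, and the accompanying text indicates that $d-1$ is meant. The printed condition is stronger than ours, so Theorem~\ref{thm:main} covers it too. It does not restore the original statement: for $m=2$ and $d=5$, majority rule satisfies it for both types. If `purebred' is instead taken to require that \emph{all} parents have type $k$, then $\mathcal V_k\subseteq\mathcal W_k$ and Theorem~\ref{thm:main} gives (i) in every degree.
\end{rem}

The plan is to verify \eqref{eq:small}. A point is close to $\Lambda$ when, out of any two of its coordinates, one is small. For $i\ne j$ and non-empty $B\subseteq S^{m-1}$ we therefore set
\[
 h_{ij}(B):=\min\Big\{\sup_{x\in B}x_i,\ \sup_{x\in B}x_j\Big\}.
\]
All the work is in the next proposition.

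\begin{prop}\label{prop:pair}
Assume \eqref{eq:p} and (iii), and let $i\ne j$. There are $r,\beta>0$ such that, for every non-empty $B\subseteq S^{m-1}$,
\[
 \P\big(h_{ij}(\varphi_nB)\not\to0\big)\le\big(\diam(B)/r\big)^\beta.
\]
\end{prop}

\begin{proof}
Write $h:=h_{ij}$. Choose first $\alpha>0$ and then $\delta>0$ so small that
\[
 \lambda:=(1-p)d^\alpha+\big(\tbinom d2\delta\big)^\alpha<1,
\]
and define
\[
 F(B):=\min\{1,h(B)/\delta\}^\alpha,\qquad F_n:=F(\varphi_nB).
\]
The operators after time $n$ are independent of $\mathcal F_n$. Hence an estimate proved for deterministic sets may be applied to $\varphi_nB$, conditionally on $\mathcal F_n$.

\medskip\noindent\textbf{Step 1: $(F_n)$ is a supermartingale with limit $0$ or $1$.}
Suppose that $F(B)<1$, that is, $h(B)<\delta$. Let $k\in\{i,j\}$ attain the minimum in $h(B)$. By \eqref{eq:bounds}, $h(VB)\le\binom d2\delta\,h(B)$ for $V\in\mathcal V_k$. The remaining operators have probability at most $1-p$ and satisfy $h(VB)\le d\,h(B)$. Thus
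\begin{equation}\label{eq:drift}
 \E F(\varphi_1B)\le\lambda F(B)\qquad\text{if }F(B)<1.
\end{equation}
If $F(B)=1$, then $F(\varphi_1B)\le F(B)$ trivially. So for every $B$,
\[
 \E[F_{n+1}\mid\mathcal F_n]\le F_n-(1-\lambda)F_n\mathbf 1_{\{F_n<1\}}.
\]
Hence $(F_n)$ is a bounded supermartingale, with an a.s.\ limit $F_\infty$. Taking expectations and summing shows that $\sum_nF_n\mathbf 1_{\{F_n<1\}}$ has finite mean, so $F_\infty\in\{0,1\}$ a.s. Consequently
\begin{equation}\label{eq:fail}
 \P\big(h(\varphi_nB)\not\to0\big)=\E F_\infty\le\E F_t\qquad\text{for every }t\in\N_0.
\end{equation}

\medskip\noindent\textbf{Step 2: Contraction on small sets.}
We claim that there are $r>0$, $N\in\N$ and $\rho\in(0,1)$ such that
\begin{equation}\label{eq:contract}
 \E F(\varphi_NB)\le\rho F(B)\qquad\text{whenever }\diam(B)\le r.
\end{equation}
By (iii), each $x$ has an $n_x$ such that $h(\{\varphi_{n_x}x\})<\delta/2$ with positive probability. Let $U_x$ be the open ball in $S^{m-1}$ of radius $d^{-n_x}\delta/2$ about $x$. By \eqref{eq:lip}, $h(\varphi_{n_x}U_x)<\delta$ on the same event, so $\rho_x:=\E F(\varphi_{n_x}U_x)<1$. Finitely many of these balls cover $S^{m-1}$. Choose $r>0$ so that every set of diameter at most $r$ lies in one of them (Lebesgue's number lemma). Let $N$ be the largest of their $n_x$, and let $\rho$ be the largest of their $\rho_x$ and $\lambda$.

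Now let $\diam(B)\le r$, say $B\subseteq U_x$. By Step 1, expectations of $F$ do not increase with time. If $F(B)<1$, then \eqref{eq:contract} follows from \eqref{eq:drift}. If $F(B)=1$, it follows from $\E F(\varphi_NB)\le\E F(\varphi_NU_x)\le\rho_x$.

\medskip\noindent\textbf{Step 3: Iteration.}
Define $\beta>0$ by $\rho=d^{-N\beta}$. Suppose that $\diam(B)\le rd^{-Nl}$ for some $l\in\N_0$. By \eqref{eq:lip}, the sets $B,\varphi_NB,\dots,\varphi_{lN}B$ all have diameter at most $r$. Using \eqref{eq:fail} and then \eqref{eq:contract} $l+1$ times, we get
\[
 \P\big(h(\varphi_nB)\not\to0\big)\le\E F_{(l+1)N}\le\rho^{l+1}=\big(d^{-N(l+1)}\big)^\beta.
\]
If $0<\diam(B)\le r$, the largest admissible $l$ satisfies $d^{-N(l+1)}<\diam(B)/r$, which gives the assertion. If $\diam(B)=0$, let $l\to\infty$. If $\diam(B)>r$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
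Singletons have dimension $0$, so (i) implies (ii). Since $\min\{x_i,x_j\}\le\dist(\{x\},\Lambda)$ for $i\ne j$, (ii) implies (iii).

Assume (iii). If $x_k$ is a largest coordinate of a point $x\in B$, then
\[
 \|x-e_k\|=2\sum_{j\ne k}\min\{x_j,x_k\}\le2m\max_{i\ne j}h_{ij}(B).
\]
So $\Lambda$ attracts $B$ whenever $h_{ij}(\varphi_nB)\to0$ for all pairs. The bound in Proposition~\ref{prop:pair} remains true when $r$ or $\beta$ is decreased, so we may use the same constants for all pairs. Summing over the pairs gives \eqref{eq:small} for $A=\Lambda$, with $C=\binom m2r^{-\beta}$. The set $\Lambda$ is finite and consists of fixed points, so Lemma~\ref{lem:cover} gives (i) for every $\Delta<\beta$.

Finally, suppose that $\nu(\mathcal W_k)>0$ for all $k$. For $d=2$ this is automatic, because \eqref{eq:bounds} gives $\mathcal V_k\subseteq\mathcal W_k$. Given $x$ and $i\ne j$, pick $k\in\{i,j\}$ with $x_k\le\frac12$. With probability $\nu(\mathcal W_k)^n>0$ the first $n$ operators all lie in $\mathcal W_k$, and then $(\varphi_nx)_k\le(3/4)^n$. This proves (iii).
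\end{proof}

\begin{rem}
For $d=2$ the constants are explicit. Take $r=\frac14$, so that $h(B)\le\frac34$ whenever $\diam(B)\le r$, and take $N\in\N$ with $(3/4)^{2^N}\le\delta/2$. With probability at least $p^N$ the coordinate attaining $h(B)$ is squared $N$ times in a row, and then $F(\varphi_NB)\le2^{-\alpha}$. So \eqref{eq:contract} holds with $\rho=\max\{\lambda,\,1-p^N(1-2^{-\alpha})\}$, and (i) holds for all $\Delta<N^{-1}\log_2(1/\rho)$.

For $m=d=2$ and $\nu=(\frac12,\frac12)$, the exponent obtained in \cite{SW} is about $1.54\cdot10^{-4}$. In this case the exact range is $\Delta<1$. The first coordinate evolves by $u\mapsto u\pm u(1-u)$ with fair signs, which is Ar\i kan's polarization process for the erasure channel \cite{Ari}. Both maps are increasing, and each trajectory is a bounded martingale. Its increments tend to $0$, so its limit is $0$ or $1$. The proof of Theorem~\ref{thm:cube} now gives $q(B)\le\diam(B)$, and Lemma~\ref{lem:cover} covers every $\Delta<1$. The value $\Delta=1$ is impossible because both maps are onto.
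\end{rem}

\end{document}
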